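# Critical Percolation and the Exact Essential Singularity in the Error of a Deep Maze-Solving Network

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the deep convolutional network with which Ringel and de Bem (2018) decide reachability in random mazes. It executes breadth-first search exactly down to a critical weight $\lambda_c$. Their linearized analysis predicts that, at distance $\delta$ below $\lambda_c$, spontaneous activations have density $e^{-C/\delta}$. We analyze the nonlinear network rigorously and find a different law, $e^{-(\kappa+o(1))/\sqrt\delta}$. The constant $\kappa$ is determined by the largest blow-up radius among radial solutions of $\Delta u=u^2+1$. The same law holds along every straight line that crosses the critical surface transversally at the critical weights. For kernels with a fixed drift, the exponent $1/2$ becomes $3/4$. We also show that the test error equals, up to lower-order factors, the magnetization of percolation in a field equal to this density. This gives matching upper and lower bounds on its essential singularity, uniformly in the size of the maze.

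## 1 Introduction

Mazes are a standard test of whether a network can carry out an algorithm. Weight-tied convolutional networks can solve mazes larger than those seen in training (Schwarzschild et al., 2021), but they may collapse when iterated for too long (Bansal et al., 2022) or when the maze distribution changes (Knutson et al., 2024). Standard image classifiers fail to detect spanning percolation clusters (Bayo et al., 2023). These findings are empirical.

Ringel and de Bem (2018), hereafter RdB, introduced a model in which such failures can be calculated. Their network solves the task exactly when a weight $\lambda$ is at least $\lambda_c$. Below $\lambda_c$, rare open regions of the maze switch on by themselves, an event they call a *bug*. With $\delta=\lambda_c-\lambda$, their main result for the bug density and the test error is

$$\rho_{bug}\propto e^{-C'/\delta},\qquad err\propto\rho_{bug}^{5/91}\quad\text{for large mazes}.\tag{1}$$

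They derive it by linearizing the layers and using the Lifshitz tail of the resulting random operator, and they expect the same law for generic perturbations of the weights. We know of no later analysis of this landscape.

Here we treat the network without linearizing it, and obtain three results.

1. The first law in (1) has the wrong exponent. We prove that $\rho_{bug}=e^{-(\kappa+o(1))/\sqrt\delta}$ and determine $\kappa$. Bugs are therefore far more frequent than predicted.
2. We allow all eleven convolutional parameters to vary. At distance $\varepsilon$ from the critical surface, a kernel with drift $\mu$ has $-\log\rho_{bug}\asymp\varepsilon^{-1/2}+|\mu|\varepsilon^{-3/4}$.
3. We prove a two-sided relation between the test error and the bug density. At the percolation threshold it gives $-\log err\asymp\delta^{-1/2}$, uniformly in the maze size, with no unproved input.

Several ingredients come from elsewhere. The rare-region picture for this network is due to RdB, and related singularities are discussed by Vojta (2006) and, at spinodals, by Nandi et al. (2016). The length $\delta^{-1/4}$ is the classical spinodal length (Unger and Klein, 1984). Our coarse graining follows the pattern of Donsker and Varadhan (1979) and Sznitman (1998). We also use concentration comparison under symmetrization (Bandle, 1980; Vázquez, 2005), the test-function method and its duality (Baras and Pierre, 1985; Mitidieri and Pohozaev, 2001), and the percolation magnetization (Aizenman and Barsky, 1987).

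Secs. 2 and 3 define the task and the network. Sec. 4 describes the exact solution and its boundary. Sec. 5 states and derives the main results, and Sec. 6 discusses their scope. The appendices prove the analytic estimates.

## 2 Maze-testing

Let $\Lambda\subset\mathbb Z^2$ be an $L\times L$ square with a central cell $o$. Each cell is independently black ($I=1$) with probability $\rho\in(0,1)$ and white ($I=0$) otherwise. Cells outside $\Lambda$ count as white. RdB take $\rho=\rho_c\approx0.5927$, the site percolation threshold. Our two theorems hold for every $\rho$.

For a black cluster $\mathcal C$, let $\mathcal C^+$ consist of $\mathcal C$ and its nearest neighbors. Let $\mathcal C^\circ$ be the set of cells of $\mathcal C$ whose four neighbors are black. The $3\times3$ window around a cell of $\mathcal C^\circ$ lies in $\mathcal C^+$. Unless stated otherwise, $\mathcal C$ is the cluster of $o$, which is empty if $o$ is white.

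The starting point $S$ is a uniformly random $2\times2$ square in $\Lambda$, independent of the maze. A sample is *Solvable* if $S$ meets $\mathcal C^+$. This is the convention that the exact solution of RdB computes.

We write $Q_d=\{-d,\dots,d\}^2$ and define the magnetization

$$\mathcal M_L(h)=\mathbb E\min\{1,h|\mathcal C|\}.$$

It is increasing in $h$ and satisfies

$$\mathcal M_L(h)\ge\rho h\quad(h\le1),\qquad \mathcal M_L(sh)\le s\,\mathcal M_L(h)\quad(s\ge1).\tag{2}$$

## 3 The architecture

The weights are $\theta=(w,K,b)$, where $w=(w_e)_{e\in Q_1}$ is a $3\times3$ kernel. Starting from $H_0=\mathbf 1_S$, the layers compute

$$H_{t+1}(x)=\sigma\Big(\sum_{e\in Q_1}w_eH_t(x+e)+KI(x)+b\Big),\qquad \sigma(z)=\frac1{1+e^{-z}},$$

with $H_t=0$ outside $\Lambda$. A network of depth $n$ outputs *Solvable* if $H_n(o)\ge1/2$. We call a cell *On* if its activation is at least $0.9$. Throughout, $n\ge2L^2$, which is the $O(L^2)$ depth that RdB require for exact performance.

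The test error $err$ is the probability of a wrong label. RdB define a normalized error, but the quantity their derivation estimates is the probability of mislabeling an unsolvable sample. That quantity will differ from $err$ by a bounded factor.

Their one-parameter family $\theta_\lambda$, as used in their stability analysis, has $K=5\lambda$ and $b=-5.5\lambda$. Its kernel equals $\lambda$ on the *cross* $|e|_1\le1$ and $0$ on the four corners.

## 4 The breadth-first search solution and its boundary

Put

$$W=\sum_e w_e,\qquad p_e=w_e/W,\qquad Pf(x)=\sum_e p_ef(x+e),\qquad \mu=\sum_e p_e\,e.$$

We call $\mu$ the *drift*. On black cells $H_{t+1}=F(PH_t)$, where $F(h)=\sigma(Wh+K+b)$. The gain of a layer is $\Psi(H)=H-F^{-1}(H)$. If $v$ is the smaller root of $Wv(1-v)=1$, then

$$\Psi'(H)=\frac{(H-v)(1-v-H)}{H(1-H)}.$$

Define

$$\varepsilon=\Psi(v),\qquad a=\tfrac12\Psi''(v)=\tfrac12W(1-2v).$$

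The critical weight $\lambda_c\approx9.727$ is the zero of $\varepsilon(\theta_\lambda)$, and there $v=v_c\approx0.0210$. Write $\theta_c=\theta_{\lambda_c}$. From now on $\theta$ lies in a small neighborhood of $\theta_c$, and $o(1)$ refers to $\theta\to\theta_c$.

The formula for $\Psi'$ gives

$$\Psi(v+h)=\varepsilon+ah^2+O(|h|^3)\ \ (h\to0),\qquad \Psi(v+h)\ge\varepsilon+h^2/8\ \ (0<v+h\le0.9).\tag{3}$$

Since $\Psi'(v)=0$, the differential of $\varepsilon$ at $\theta_c$ is

$$d\varepsilon=\frac1{5\lambda_c}\Big(dK+db+v_c\sum_e dw_e\Big).\tag{4}$$

On black cells, the deficit $\phi_t=v-H_t$ obeys $\phi_{t+1}=G(P\phi_t)$, with the increasing function

$$G(z)=v-F(v-z)=(z-\varepsilon)-a(z-\varepsilon)^2+O(|z-\varepsilon|^3).\tag{5}$$

**On activations spread.** If a black cell has an On cell in its cross, its next activation is at least $\sigma(0.4\lambda_c-o(1))>0.9$. Hence one On cell turns its whole cluster On, permanently, within $L^2$ layers. In particular, solvable samples are always labeled correctly.

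**White cells suppress their neighbors.**

**Lemma 1.** *There is $c_0\in(0,0.01)$ with the following property. Let $\mathcal C$ be any cluster with $H_0=0$ on $\mathcal C^+$. If $\phi_t\ge-c_0$ on $\mathcal C^+$, then $\phi_{t+1}\ge c_0$ on $\mathcal C^+\setminus\mathcal C^\circ$.*

*Proof.* At $\theta_c$, white cells of $\mathcal C^+$ have activation at most $s=\sigma(-\lambda_c/2)<v_c$ in every layer. A cell of $\mathcal C\setminus\mathcal C^\circ$ has such a neighbor. If $H_t\le v_c$ on $\mathcal C^+$, its next activation is therefore at most

$$\sigma\big(\lambda_c(4v_c+s-\tfrac12)\big)<\sigma\big(\lambda_c(5v_c-\tfrac12)\big)=v_c.$$

Both comparisons with $v_c$ are strict, and all activations lie in $[0,1]$. They therefore survive small changes in $\theta$ and in the bound on $H_t$. ∎

Call $\mathcal C$ *stable* if $H_0=0$ on $\mathcal C^+$ implies $H_t\le v+c_0$ on $\mathcal C^+$ for all $t$. To prove stability, we choose a barrier $\psi:\mathbb Z^2\to[-c_0,c_0]$ and show by induction that $\phi_t\ge\psi$ on $\mathcal C^+$. This holds at $t=0$, and by Lemma 1 the inductive step needs checking only on $\mathcal C^\circ$.

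For example, suppose that $w\ge0$ and $\varepsilon\le0$. Then $\psi\equiv\varepsilon$ works, because $G(\varepsilon)=0$. Every cluster is stable and $err=0$. We now turn to $\varepsilon>0$.

## 5 The error landscape near the critical weights

Fix any $K_0\ge0$. We call $\theta$ *admissible* if $\varepsilon>0$ and every $w_e\ge-K_0\varepsilon$. This covers nonnegative kernels. For a suitable $K_0$, it also covers any straight line from $\theta_c$ along which (4) is positive. Positive constants $c,C$ may depend on $\rho$ and $K_0$.

The relevant amplitude and lengths are

$$\beta=\sqrt{\varepsilon/a},\qquad \ell=(25a\varepsilon)^{-1/4},\qquad r=\ell+|\mu|\ell^2.$$

They satisfy $a\beta^2=\beta/(5\ell^2)=\varepsilon$ and $\ell r\asymp\varepsilon^{-1/2}+|\mu|\varepsilon^{-3/4}$.

Let $R(s)$ be the maximal radius of existence of the radial solution of

$$\Delta u=u^2+1\quad\text{in the plane},\qquad u(0)=s,$$

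and put

$$R_*=\sup_{s\in\mathbb R}R(s).$$

Equations of this kind have solutions that blow up at a finite radius (Keller, 1957; Osserman, 1957). Appendix A shows that $0<R_*<4.82$.

### 5.1 The emergence of bugs

As in RdB, we measure bugs in a maze without a starting point. Take $H_0\equiv0$ and side $L=\lceil\ell^3\rceil$, and set

$$\rho_{bug}=L^{-2}\,\mathbb P(\text{some cell is On in some layer}).$$

The proof works equally for any larger power of $\ell$.

**Theorem 1.**

*(a) For all admissible $\theta$ near $\theta_c$,*
$$e^{-C\ell r}\le\rho_{bug}\le e^{-c\ell r}.$$

*(b) If $\theta\to\theta_c$ through admissible weights with $|\mu|\ell\to0$, then*
$$\rho_{bug}=\rho^{(\pi R_*^2+o(1))\ell^2}.$$
*Moreover, the smallest cluster that can produce a bug has $(\pi R_*^2+o(1))\ell^2$ cells.*

Consider a line $\theta=\theta_c+\delta\dot\theta$ with $D=\dot K+\dot b+v_c\sum_e\dot w_e>0$. By (4), $a\varepsilon\sim(1-2v_c)D\delta/2$. Also $\mu=O(\delta)$, so part (b) applies:

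$$\rho_{bug}=\exp\Big(-\frac{\kappa+o(1)}{\sqrt\delta}\Big),\qquad \kappa=\frac{\pi R_*^2\log(1/\rho)}{5\sqrt{(1-2v_c)D/2}}.\tag{6}$$

The family $\theta_\lambda$ has $D=\frac12-5v_c$, which gives $\kappa\approx0.755\,R_*^2$ at $\rho=\rho_c$.

Suppose instead that we fix a nearby nonnegative kernel with $\mu\ne0$ and move the bias across its critical value. Then part (a) gives $-\log\rho_{bug}\asymp\varepsilon^{-3/4}$.

The disagreement with (1) has a simple cause. The linearized analysis discards the terms $-\varepsilon$ and $-az^2$ in (5), and keeps a change of order $\varepsilon$ in the slope. But the discarded terms balance at amplitude $\beta\asymp\sqrt\varepsilon$, where the slope has already changed by order $\sqrt\varepsilon$. A dangerous region therefore has area of order $\varepsilon^{-1/2}$, much less than $\varepsilon^{-1}$.

Theorem 1 follows from two propositions, proved in Appendices B and C.

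**Proposition 2 (ignition).** *For each $R>R_*$ there is $C_R$ such that the following holds for $\theta$ near $\theta_c$ with $\varepsilon>0$. Put $T=\lceil C_R\ell^2\rceil$, and let $\Gamma$ be the set of cells within distance $R\ell$ of the segment from $0$ to $-T\mu$. If a translate of $\Gamma$ is black, then one of its cells is On in some layer $1\le t\le T$, whatever $H_0$ is.*

The set $\Gamma$ is connected, has diameter $O_R(r)$, and satisfies

$$|\Gamma|=\pi R^2\ell^2+O_R(\ell+|\mu|\ell^3).\tag{7}$$

**Proposition 3 (stability).** *For admissible $\theta$ near $\theta_c$, there are events $B_x$, each determined by the cells of $x+Q_d$, such that a cluster is stable unless $B_x$ occurs for one of its cells $x$. They can be chosen in either of two ways.*

*(a) $d\le Cr$ and $\mathbb P(B_x)\le e^{-c\ell r}$.*

*(b) Fix $0<A<\pi R_*^2$ and let $\theta\to\theta_c$ with $|\mu|\ell\to0$. Eventually $d\le C_A\ell$ and $\mathbb P(B_x)\le C_A\rho^{A\ell^2}$. In this case $B_x$ forces the cluster of $x$ to have at least $A\ell^2$ cells.*

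*Proof of Theorem 1.* White cells are never On. The two propositions and a union bound therefore give

$$L^{-2}\rho^{|\Gamma|}\le\rho_{bug}\le\max_x\mathbb P(B_x).$$

For (a), take $R=R_*+1$ and use (7). For (b), let $R\downarrow R_*$ and $A\uparrow\pi R_*^2$. The same limits give the size of the smallest cluster. ∎

### 5.2 From bugs to the test error

A bug requires a large black region, so its presence is correlated with the cluster it affects. The next theorem shows that this correlation does not matter at leading order.

**Theorem 4.**

*(a) For all admissible $\theta$ near $\theta_c$ and all $L\ge Cr$,*
$$c\,\mathcal M_L(e^{-C\ell r})\le err\le C\,\mathcal M_L(e^{-c\ell r}).$$
*The upper bound holds for every $L$.*

*(b) If $\theta\to\theta_c$ through admissible weights with $|\mu|\ell\to0$ and $L/\ell\to\infty$, then*
$$err=e^{o(\ell^2)}\,\mathcal M_L\big(\rho^{\pi R_*^2\ell^2}\big).$$

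*Proof of the upper bounds.* An error requires an unsolvable sample with $\mathcal C$ unstable. So $B_x$ must occur for some $x\in\mathcal C$. Let $h_0$ be the bound on $\mathbb P(B_x)$ in Proposition 3, and put

$$h=(2d+3)^2(1-\rho)^{-8d}h_0.$$

For $x\notin o+Q_d$, let $\mathcal C_x$ be the cluster of $o$ in $\Lambda\setminus(x+Q_d)$. If $x\in\mathcal C$ and $|\mathcal C|\le1/h$, then $\mathcal C_x$ meets $x+Q_{d+1}$ and $|\mathcal C_x|\le1/h$. This last event is independent of the cells of $x+Q_d$. If the $8d$ boundary cells of that box are white, then $\mathcal C=\mathcal C_x$. Hence

$$\mathbb P\big(B_x,\ x\in\mathcal C,\ |\mathcal C|\le1/h\big)\le h_0(1-\rho)^{-8d}\,\mathbb P\big(\mathcal C\text{ meets }x+Q_{d+1},\ |\mathcal C|\le1/h\big).$$

The cluster $\mathcal C$ meets at most $(2d+3)^2|\mathcal C|$ of these boxes. Summing over $x$, and using a union bound for $x\in o+Q_d$, we get

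$$err\le\mathbb P(|\mathcal C|>1/h)+h\,\mathbb E\big[|\mathcal C|;\,|\mathcal C|\le1/h\big]+h=\mathcal M_L(h)+h.$$

We have $h=e^{O(d)}h_0$ with $d=o(\ell r)$, so $h\le1$. By (2), $err\le(1+1/\rho)\mathcal M_L(h)$. This gives the upper bound in (a). Letting $A\uparrow\pi R_*^2$ and using (2) again gives the upper bound in (b).

*Proof of the lower bounds.* Fix $R>R_*$. Let $E$ be the event that $\mathcal C$ contains a translate of $\Gamma$. Our assumptions on $L$ give $T\le L^2$. On $E$, the cell $o$ is therefore On by layer $2L^2$, wherever the start lies.

Partition $\Lambda$ into rectangles with sides in $[m,2m)$. Here $m=O_R(r)$ is large enough that each rectangle contains a designated translate of $\Gamma$. We reveal the rectangles one at a time, each with an *entry cell*.

The first rectangle contains $o$, which is its entry cell. Each later rectangle has an entry cell adjacent to the cluster of $o$ in the region already revealed. A trial succeeds if the designated translate is black, together with a prescribed path of at most $4m$ cells of the rectangle joining it to the entry cell. We stop at the first success, or when no rectangle is available.

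Given the past, each trial succeeds with probability at least $q=\rho^{|\Gamma|+4m}$. If $N$ is the number of trials, then $\mathbb P(\text{success})\ge q\,\mathbb EN$. Success implies $E$, and without success $|\mathcal C|\le4m^2N$. With $h'=q/(4m^2)$, it follows that

$$\mathcal M_L(h')\le\mathbb P(\text{success})+q\,\mathbb EN\le2\,\mathbb P(E).$$

It remains to make the sample unsolvable. This happens whenever $S$ is the center of an all-white $4\times4$ square. Among $\lfloor L/4\rfloor^2$ disjoint such squares, at least $cL^2$ are white, except with probability $e^{-cL^2}$. Since $S$ is independent of the maze,

$$err\ge c\big(\tfrac12\mathcal M_L(h')-e^{-cL^2}\big).$$

By (2) and (7), $\mathcal M_L(h')\ge e^{-O_R(\ell r)}$. Because $r^2\ge\ell r$, the subtracted term is negligible once $L/r$ is large. Thus $err\ge c\,\mathcal M_L(h')$. Take $R=R_*+1$ for (a), and let $R\downarrow R_*$ for (b). ∎

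We now specialize to critical mazes. Let $\mathcal C_\infty$ be the cluster of $o$ in the whole lattice.

**Corollary 5.** *Let $\rho=\rho_c$.*

*(i) For admissible $\theta$ near $\theta_c$, we have $err\le e^{-c\ell r}$ for every $L$, and $err\ge e^{-C\ell r}$ for every $L\ge Cr$.*

*For the next two statements, let $\delta\downarrow0$ along a line as in (6), and put $h=e^{-\kappa/\sqrt\delta}$.*

*(ii) If $L\delta^{1/4}\to\infty$ and $L^2\le1/h$, then*
$$err=\mathbb E|\mathcal C|\;e^{-(\kappa+o(1))/\sqrt\delta}.$$

*(iii) Assume that $\mathbb P(|\mathcal C_\infty|\ge k)=k^{-5/91+o(1)}$. Then, uniformly in $L\ge3/h$,*
$$err=\exp\Big(-\frac{5\kappa/91+o(1)}{\sqrt\delta}\Big).$$

*Proof.* For critical site percolation on $\mathbb Z^2$, there is $\alpha\in(0,1]$ with $\mathbb P(|\mathcal C_\infty|\ge k)\le Ck^{-\alpha}$ (Kesten, 1982, Ch. 8). Hence, for any $z\le1$,

$$\rho z\le\mathcal M_L(z)\le z^{1/2}+\mathbb P(|\mathcal C_\infty|\ge z^{-1/2})\le Cz^{\alpha/2}.$$

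Together with Theorem 4(a), this gives (i).

In (ii), $\mathcal M_L(h)=h\,\mathbb E|\mathcal C|$ exactly. In (iii), $\min\{1,h|\mathcal C_\infty|\}$ is determined inside $\Lambda$, so

$$\mathcal M_L(h)=h\int_0^{1/h}\mathbb P(|\mathcal C_\infty|>k)\,dk=h^{5/91+o(1)}.$$

Both statements now follow from Theorem 4(b) and (2). ∎

Only part (iii) is conditional. Its hypothesis is the cluster-size exponent that RdB also use. That exponent is known on the triangular lattice (Lawler et al., 2002; Kesten, 1987), but we know of no proof for site percolation on $\mathbb Z^2$. Part (i) alone rules out the error law in (1).

## 6 Conclusions

RdB concluded that rare events flatten the error near the breadth-first search solution, at a rate independent of the maze size. We have proved this and corrected the rate. Along straight lines from the critical weights, the singularity has exponent $1/2$, with a constant fixed by a planar blow-up problem. A drift makes the network more robust, because a region must then be long as well as wide in order to ignite.

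These laws are asymptotic. At $\delta=0.227$, the value at which RdB illustrate a bug, $\ell$ is close to $1$. Simulations at such weights are not in the regime described here.

We have not determined the sharp constant when $|\mu|\ell$ stays away from zero, and we have not treated corner weights much more negative than $-\varepsilon$. Our results concern the classification error. They do not address training dynamics or the neglect minima of RdB.

## Appendix A: The critical area of the continuum equation

We set $(\Delta\zeta)^2/\zeta=0$ wherever $\zeta=0$.

**Lemma 6.**

*(i) $0<R_*<4.82$.*

*(ii) For $0<A<\pi R_*^2$ there are $\eta,M>0$ such that every bounded open $U\subset\mathbb R^2$ of area at most $A$ carries a smooth $u$ with $|u|\le M$ and $\Delta u=(1+\eta)(u^2+1)$.*

*(iii) For $R>R_*$ there is a $C^5$ function $\zeta\ge0$, supported in the disc of radius $R$, such that $|D^j\zeta|\le C\zeta^{3/4}$ for $1\le j\le4$ and*
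$$\int\frac{(\Delta\zeta)^2}{4\zeta}<\int\zeta.\tag{8}$$

*Proof of (i).* Local existence gives $R_*>0$. Suppose that a solution exists beyond radius $R$, and put $\zeta=(1-|x|^2/R^2)_+^6$. Then

$$\int(u^2+1)\zeta=\int u\,\Delta\zeta\le\int u^2\zeta+\int\frac{(\Delta\zeta)^2}{4\zeta}.$$

Direct integration shows that the last term equals $\frac{2688}5R^{-4}\int\zeta$. Hence $R^4\le537.6$.

*A comparison principle.* Suppose that a closed centered disc $\mathbb D$ of radius $r_1$ carries a radial $C^2$ function $\bar u$ with $\Delta\bar u\ge\bar u^2+1$. We claim that every bounded open $U$ with $|U|\le|\mathbb D|$ carries a solution of $\Delta u=u^2+1$, bounded independently of $U$. We also claim that the solution is radial when $U$ is the interior of $\mathbb D$.

The function $\bar u$ increases with the radius. Put $m=|\bar u(r_1)|+1$ and $Y=m-\bar u$ on $\mathbb D$. Outside $\mathbb D$, let $Y=Y(r_1)e^{-\alpha(|x|-r_1)}$, with $\alpha>0$ chosen so that $Y$ is $C^1$. Set

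$$k=\max(\alpha^2,2m),\qquad g(y)=(m-y)^2+1+ky.$$

The function $g$ is positive, increasing and convex on $[0,\infty)$. We have $(k-\Delta)Y\ge g(Y)$ in $\mathbb D$. Outside $\mathbb D$, we have $(k-\Delta)Y=(k-\alpha^2+\alpha/|x|)Y\ge0$. Therefore

$$Y\ge J*(\mathbf 1_{\mathbb D}\,g(Y)),$$

where $J$ is the kernel of $(k-\Delta)^{-1}$, which is positive, integrable and radially decreasing.

Define an increasing sequence by $y_0=0$ and $y_{j+1}=J*(\mathbf 1_Ug(y_j))$. For radially nonincreasing $Z$, write $f\prec Z$ if $\int_Ef\le\int_{E^*}Z$ for every set $E$ of finite area. Here $E^*$ is the centered disc of the same area. We show by induction that $y_j\prec Y$.

Increasing convex functions preserve $\prec$, by the Hardy–Littlewood–Pólya majorization inequality. Since $|U|\le|\mathbb D|$, the hypothesis $y_j\prec Y$ gives

$$f:=\mathbf 1_Ug(y_j)\prec\mathbf 1_{\mathbb D}\,g(Y).$$

Riesz's rearrangement inequality (Lieb and Loss, 2001, Theorem 3.7) states that $\int f_1(f_2*f_3)$, for nonnegative functions, does not decrease when all three are replaced by their symmetric decreasing rearrangements. Thus

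$$\int_Ey_{j+1}\le\int(J*\mathbf 1_{E^*})f^*\le\int(J*\mathbf 1_{E^*})\,\mathbf 1_{\mathbb D}\,g(Y)\le\int_{E^*}Y.$$

The middle inequality follows by decomposing the radially nonincreasing function $J*\mathbf 1_{E^*}$ into its level discs. This completes the induction.

In particular, $0\le y_j\le Y(0)$. The limit $y$ satisfies $-\Delta y=(m-y)^2+1$ in $U$, and is smooth there by elliptic regularity. Then $u=m-y$ is the required solution. The iteration preserves radial symmetry, so both claims hold.

*Proof of (ii).* Choose $\eta$ with $(1+\eta)A<\pi R_*^2$. Some radial solution exists on the closed disc of area $(1+\eta)A$. Apply the comparison principle to $\sqrt{1+\eta}\,U$ and rescale.

*Proof of (iii).* Fix $R_*<R_1<R$, and let $\mathbb D$ be the closed disc of radius $R_1$. No smooth $u$ satisfies $\Delta u>u^2+1$ on $\mathbb D$. Otherwise its average over rotations would be a valid $\bar u$, by Jensen's inequality. The comparison principle would then produce a radial solution up to radius $R_1>R_*$.

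Hence the convex set

$$\{f\in C(\mathbb D):\ f\le\Delta u-u^2-1\text{ for some }u\in C^\infty(\mathbb R^2)\}$$

is disjoint from the open cone of strictly positive functions. By the Hahn–Banach theorem, there is a probability measure $\nu$ on $\mathbb D$ with

$$\int(\Delta u-u^2-1)\,d\nu\le0\qquad\text{for every smooth }u.$$

Let $\chi$ be the probability density proportional to $(1-|x|^2/s^2)_+^{16}$, where $R_1+s<R$, and put $\zeta=\chi*\nu$. For $j\le4$ we have $|D^j\chi|\le C\chi^{3/4}$. Jensen's inequality transfers this bound to $\zeta$.

Averaging the last display over translates of $u$, and integrating by parts, gives

$$\int(u\,\Delta\zeta-u^2\zeta)\le\int\zeta.$$

Let $u\in C_c^\infty(\{\zeta>0\})$ tend to $\Delta\zeta/(2\zeta)$ in $L^2(\zeta\,dx)$. This yields (8) with a weak inequality. Dilating $\zeta$ by a factor $\tau>1$ multiplies the ratio of the two sides by $\tau^{-4}$. For $\tau$ close to $1$, the support remains in the disc of radius $R$. ∎

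## Appendix B: Ignition of a large black region

We prove Proposition 2 by testing the activations against a function that moves with the drift. The argument does not need the kernel to be nonnegative. Constants here may depend on $R$, but not on $T$.

Take $\zeta$ from Lemma 6(iii). Choose $\eta\in(0,1/2)$ so that (8) remains true when its left side is divided by $1-2\eta$. After a translation, suppose that $\Gamma$ is black and that none of its cells is On in layers $1,\dots,T$. Put

$$h_t=H_t-v,\qquad \zeta_t(x)=\zeta\Big(\frac{x+t\mu}{\ell}\Big),\qquad m_t=\sum_x\zeta_t(x)\,Ph_{t-1}(x).$$

For $1\le t\le T$, the support of $\zeta_t$ lies in $\Gamma$, where $Ph_{t-1}=h_t-\Psi(H_t)$. Summation by parts gives $m_{t+1}=\sum_x(\zeta_t+g_t)h_t$, with

$$g_t(x)=\sum_ep_e\Big[\zeta\Big(\xi-\frac{e-\mu}\ell\Big)-\zeta(\xi)\Big],\qquad \xi=\frac{x+t\mu}\ell.$$

Consequently,

$$m_{t+1}-m_t=\sum_x\big[g_th_t+\zeta_t\Psi(H_t)\big].\tag{9}$$

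The vectors $e-\mu$ have $p$-weighted mean exactly zero, and their second-moment matrix tends to $\frac25\mathrm{Id}$. Taylor's formula through order four gives

$$g_t=g_t'+O(\ell^{-5}),\qquad g_t'=\frac{\Delta\zeta(\xi)+o(1)\,\zeta(\xi)^{3/4}}{5\ell^2}.$$

Only $O(\ell^2)$ cells contribute to (9), and $|h_t|\le1$. The remainder therefore contributes $O(\ell^{-3})=o(\varepsilon\ell^2)$.

By (3), there is $\delta_0>0$ such that $\Psi(v+h)\ge\varepsilon+(1-\eta)ah^2$ for $|h|\le\delta_0$. We claim that, at each cell,

$$g_t'h_t+\zeta_t\Psi(H_t)\ge\varepsilon\zeta_t-\frac{(g_t')^2}{4(1-2\eta)a\zeta_t}+c\,\zeta_th_t^2-C\ell^{-8}.$$

Where $\zeta_t=0$, also $g'_t=0$, and we read the fraction as zero. Where $|h_t|\le\delta_0$, the claim follows by completing the square. Where $|h_t|>\delta_0$, use the second bound in (3) together with Young's inequality:

$$|g_t'h_t|\le C\ell^{-2}\zeta_t^{3/4}\le\delta_0^2\zeta_t/16+C'\ell^{-8}.$$

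The function $(\Delta\zeta)^2/\zeta$ is continuous, so its Riemann sums converge uniformly in the shift. Since $\ell^{-4}=25a\varepsilon$, summing over cells gives

$$m_{t+1}-m_t\ge\varepsilon\ell^2\Big[\int\zeta-\frac1{1-2\eta}\int\frac{(\Delta\zeta)^2}{4\zeta}-o(1)\Big]+c\sum_x\zeta_th_t^2.$$

The bracket is bounded below by a positive constant.

Put $z_t=m_t/\ell^2$, so that $|z_t|\le C$. Cauchy–Schwarz and the bound $\sum_x|g_t|\le C$ give

$$z_{t+1}^2\le C\ell^{-2}\sum_x\zeta_th_t^2+C\varepsilon.$$

Hence, for some $c'>0$,

$$z_{t+1}-z_t\ge c'(\varepsilon+z_{t+1}^2),\qquad 1\le t\le T.$$

At most $C/\sqrt\varepsilon$ terms of this increasing sequence satisfy $|z_t|\le\sqrt\varepsilon$. For each $j\ge0$, at most $C(1+2^{-j}/\sqrt\varepsilon)$ terms satisfy $2^j\sqrt\varepsilon<|z_t|\le2^{j+1}\sqrt\varepsilon$. Only $O(\log(1/\varepsilon))$ values of $j$ occur. Thus $T\le C\varepsilon^{-1/2}=O(\ell^2)$, which is a contradiction when $C_R$ is large. ∎

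## Appendix C: Stability of the remaining clusters

We prove Proposition 3. Write $P=(1+\omega)P_+-\omega P_-$, where $P_\pm$ are probability kernels and $\omega$ is the total negative mass of $(p_e)$. Admissibility gives $\omega=O(\varepsilon)$. The kernel $P_+$ has drift $\mu_+=\mu+O(\varepsilon)$, and gives weight at least $1/6$ to each cell of the cross.

Let $\mathrm{osc}_t(x)\le1$ be the oscillation of $H_t$ on $x+Q_1$. Since $G$ is Lipschitz, every black cell satisfies

$$\phi_{t+1}(x)\ge G(P_+\phi_t(x))-K_1\varepsilon\,\mathrm{osc}_t(x).\tag{10}$$

Since $F''$ is bounded, there are constants $K_2$ and $a_1\ge a$ with

$$G(z)-K_1\varepsilon\ge z-K_2\varepsilon-a_1z^2\qquad\text{for all }z\in\mathbb R.\tag{11}$$

### C.1 Arbitrary drift

Let $X$ be the random walk with kernel $P_+$. Put

$$q=\frac{1-\rho}4,\qquad T_0=\Big\lfloor\frac q{2(K_2+1)\sqrt{a_1\varepsilon}}\Big\rfloor\asymp\ell^2,\qquad \nu(y)=\frac1{T_0}\sum_{t=T_0+1}^{2T_0}\mathbf P_0(X_t=y).$$

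By Chebyshev's inequality, $\nu(Q_d)\ge1/2$ for some $d\le Cr$. Define

$$B_x=\Big\{\sum_{y\in Q_d}\nu(y)\,\mathbf 1\{x+y\text{ is white}\}<q\Big\}.$$

**Probability of $B_x$.** The lower bound on the cross weights gives $|\widehat P_+(k)|\le1-c|k|^2$ on $[-\pi,\pi]^2$. Hence $\mathbf P_0(X_t=y)\le C/t$.

If $X_t=y$, one of the two halves of the walk deviates from its mean by at least $|y-t\mu_+|/2$. Apply Chebyshev's inequality to that half and the preceding bound to the other. For $T_0<t\le2T_0$, this gives

$$\mathbf P_0(X_t=y)\le\frac C{T_0}\min\Big\{1,\frac{T_0}{|y-t\mu_+|^2}\Big\}.$$

The sum of the minima over $t$ is at most $C\min\{T_0,\sqrt{T_0}/|\mu_+|\}$. Therefore $\max\nu\le C/(\ell r)$.

The sum defining $B_x$ has mean at least $2q$. By Hoeffding's inequality,

$$\mathbb P(B_x)\le\exp\Big(-2q^2\Big/\sum_y\nu(y)^2\Big)\le e^{-c\ell r}.$$

**The barrier.** Suppose that no $B_x$ with $x\in\mathcal C$ occurs. From every cell of $\mathcal C^\circ$, the walk then leaves $\mathcal C^\circ$ within $2T_0$ steps with probability at least $q$. Its mean exit time $g$, extended by zero outside $\mathcal C^\circ$, satisfies $g\le2T_0/q$. On $\mathcal C^\circ$ it also satisfies $P_+g=g-1$.

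Take $\psi=-(K_2+1)\varepsilon g$. Then $a_1\psi^2\le\varepsilon$ everywhere, and $P_+\psi=\psi+(K_2+1)\varepsilon$ on $\mathcal C^\circ$. By (10) and (11), $\phi_t\ge\psi$ on $\mathcal C^+$ implies $\phi_{t+1}\ge\psi$ on $\mathcal C^\circ$. So $\mathcal C$ is stable, which proves part (a).

### C.2 The sharp constant

Now $|\mu_+|\ell\to0$. Fix $A<A'<\pi R_*^2$, and take $\eta,M$ from Lemma 6(ii) for the area $A'$.

**Step 1: a barrier around one white cell.** Put $K_3=a_1(K_2+(M+2)^2)$ and $c_1=\min(c_0,1/K_3)$, and define

$$f(y)=\max\big\{c_1\,12^{-|y|_1},\ c_2\max(|y|,r_0)^{-2}\big\}.$$

Here $r_0$ is a large absolute constant. The constant $c_2\le1/(2K_3)$ is so small that the first term is the larger one for $|y|\le r_0+2$. In particular $f\le c_1$. We claim that eventually

$$P_+f(y)\ge f(y)+K_3f(y)^2\qquad\text{whenever }y\ne0\text{ and }f(y)\ge\beta.\tag{12}$$

If the first term attains the maximum, a step toward the origin gives $P_+f\ge2f$, which suffices.

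Otherwise $|y|>r_0+2$, and $f(y)\ge\beta$ forces $|y|=O(\ell)$. Thus $|\mu_+||y|=o(1)$. Since $\Delta|y|^{-2}=4|y|^{-4}$, Taylor's formula gives

$$P_+f(y)\ge f(y)+c_2|y|^{-4}\big(\tfrac45-O(1/r_0)-o(1)\big)\ge f(y)+\frac{f(y)^2}{2c_2}.$$

This proves (12).

For each white cell $z$, set $\psi_z(x)=f(x-z)-(M+1)\beta$. Suppose that $x\ne z$ and $\psi_z(x)\ge-M\beta$, and abbreviate $f=f(x-z)$. Then $f\ge\beta$, so $\varepsilon\le a_1f^2$. By (12),

$$P_+\psi_z(x)\ge s:=\psi_z(x)+K_3f^2,\qquad |s|\le(M+2)f.$$

The monotonicity of $G$, inequality (11) and the choice of $K_3$ now give

$$G(P_+\psi_z(x))-K_1\varepsilon\ge s-K_2\varepsilon-a_1s^2\ge\psi_z(x).\tag{13}$$

**Step 2: blocks.** Tile $\mathbb Z^2$ by squares of side $m=\lceil\gamma\ell\rceil$. Because $\ell^{-2}=5a\beta$, we can fix $\gamma>0$ so small that $f(y)\ge(2M+1)\beta$ for $|y|\le3m$.

Call a block *clear* if it is entirely black. Call a cell *deep* if its block and the eight surrounding blocks are clear. A cell $x$ that is not deep lies within distance $3m$ of a white cell $z$, and then $\psi_z(x)\ge M\beta$.

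Put $N=\lceil A/\gamma^2\rceil$. Let $B_x$ be the event that the block of $x$ belongs to an edge-connected family of $N$ clear blocks. The number of possible families depends only on $N$, and each contains $Nm^2\ge A\ell^2$ cells. This gives all the stated properties of $B_x$, with $d=Nm$.

Suppose that no $B_x$ with $x\in\mathcal C$ occurs. Consider an edge-connected component of clear blocks inside $\mathcal C$. Regard its cells as unit squares, rescale by $1/\ell$, and let $U$ be the interior of their union. The component has at most $N-1$ blocks, so eventually $|U|\le A'$.

Let $u$ be the function on $U$ given by Lemma 6(ii). Define $\psi_*(x)=\beta u(x/\ell)$ on each such component, and $\psi_*=-M\beta$ elsewhere.

For a deep cell $x\in\mathcal C$, the point $x/\ell$ is at distance at least $\gamma$ from the complement of $U$. Interior elliptic estimates bound the derivatives of $u$ through order three near this point, uniformly in $U$. Hence

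$$P_+\psi_*(x)-\psi_*(x)=\varepsilon\,(\Delta u+o(1)).$$

By (5) and $a\beta^2=\varepsilon$,

$$G(P_+\psi_*(x))-\psi_*(x)=\varepsilon\,(\Delta u-u^2-1+o(1))\ge\varepsilon\,(\eta-o(1)).\tag{14}$$

**Step 3: induction.** Take

$$\psi=\max\Big\{\psi_*,\ \max_{z\text{ white}}\psi_z\Big\}.$$

It takes values in $[-M\beta,c_0]$. Assume that $\phi_t\ge\psi$ on $\mathcal C^+$, and let $x\in\mathcal C^\circ$. If $\psi(x)=\psi_z(x)$ for some $z$, then (10) and (13) give $\phi_{t+1}(x)\ge\psi(x)$. Otherwise $\psi(x)=\psi_*(x)$ and $x$ is deep.

In this remaining case we must control the oscillation in (10). Let $F_c$ be the map $F$ at $\theta_c$. Its iterates $F_c^j(0)$ increase strictly to $v_c$. Fix $k$ with $K_1(v_c-F_c^k(0))\le\eta/2$.

Suppose first that $t<k$. We have $H_0=0$ on $\mathcal C^+$, white cells have activation at most $F_c(0)+o(1)$, and the corner weights are $o(1)$. Induction on $j\le k$ therefore gives $H_j\le F_c^j(0)+o(1)$ on $\mathcal C^+$. So

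$$\phi_{t+1}(x)\ge v_c-F_c^k(0)-o(1)>M\beta\ge\psi(x).$$

Suppose now that $t\ge k$. Since $x$ is deep, $x+Q_{k+1}$ is eventually black. Iterating $k$ layers from $H_{t-k}\ge0$ gives $H_t\ge F_c^k(0)-o(1)$ on $x+Q_1$. The inductive hypothesis gives $H_t\le v+M\beta$ there. Hence $K_1\,\mathrm{osc}_t(x)\le\eta/2+o(1)$, and (10) and (14) give

$$\phi_{t+1}(x)\ge\psi_*(x)+\varepsilon\,(\eta/2-o(1))\ge\psi(x).$$

All error terms are uniform in $x$, $t$ and the maze. The induction closes, so $\mathcal C$ is stable. This proves part (b). ∎
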